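# Brunn–Minkowski inequalities with negative exponent under irreducible symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böröczky and Kalantzopoulos proved the logarithmic ($p=0$) Brunn–Minkowski inequality for convex bodies with $n$ independent reflection symmetries. It is now known for all centered bodies. We show that symmetry gives more. The $L_p$ Brunn–Minkowski inequality holds for some $p<0$ on the $G$-invariant convex bodies if and only if $G$ is irreducible, and in that case $p$ can be taken to be a universal constant. For irreducible reflection groups it holds with $p=-1$, while for the simplex group it fails for $p<-2$ in every dimension. In the plane we find the optimal exponent. Uniqueness follows for the invariant $L_p$ Minkowski problem with negative $p$ and arbitrary data.

## 1. Introduction

Let $n\ge2$ and $\lambda\in(0,1)$. Write $[\alpha,\beta]_p=((1-\lambda)\alpha^p+\lambda\beta^p)^{1/p}$, interpreted as the geometric mean when $p=0$. For a positive continuous function $h$ on $S^{n-1}$, put
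$$\mathcal W(h)=\{x:\ x\cdot u\le h(u)\text{ for all }u\in S^{n-1}\}.$$
The $L_p$ Brunn–Minkowski inequality for convex bodies $K,L$ with support functions $h_K,h_L$ is
$$\big|\mathcal W([h_K,h_L]_p)\big|^{1/n}\ \ge\ \big[\,|K|^{1/n},|L|^{1/n}\big]_p .\tag{BM$_p$}$$
By homogeneity, its validity for all $\lambda$ is equivalent to the statement that the left side is at least $1$ after normalizing $|K|=|L|=1$. It therefore becomes stronger as $p$ decreases.

Let $G\subset O(n)$ be a group with no nonzero fixed vector. Every $G$-invariant convex body is centered, meaning that its centroid is the origin. Define
$$p(G)=\inf\{p:\ (\mathrm{BM}_p)\text{ holds for all }\lambda\text{ and all $G$-invariant }K,L\}.$$
A linear group preserving a convex body is conjugate to a subgroup of $O(n)$, and $(\mathrm{BM}_p)$ is linearly invariant. So non-orthogonal symmetries are covered too.

### Known results

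Böröczky, Lutwak, Yang and Zhang [4] conjectured $(\mathrm{BM}_0)$ for origin-symmetric bodies and proved it in the plane. Böröczky and Kalantzopoulos [5] proved $p(G)\le0$, with the equality cases, for groups generated by $n$ independent reflections. In 2026, $(\mathrm{BM}_0)$ was proved for all origin-symmetric bodies by OpenAI [15]. Liu, Sun and Xiong [12] then proved it for all centered bodies, with the equality cases. Thus the best known general bound is $p(G)\le 0$.

For every $p<0$, boxes violate $(\mathrm{BM}_p)$. The positive results for $p<0$ that I know of are local, or require curvature pinching, or concern special data in the Minkowski problem; see [6, 11, 13].

### New results

Let $\psi=\psi_n\ge1$ be the least constant such that
$$\operatorname{Var}_\mu\varphi\le\psi\,\mathbb E_\mu|\nabla\varphi|^2$$
for all isotropic log-concave probability measures $\mu$ on $\mathbb R^n$ and all locally Lipschitz $\varphi$. Klartag [10] proved $\psi_n\le C\log n$. The Kannan–Lovász–Simonovits conjecture, that $\psi_n$ is bounded, was recently proved; see Bizeul–Klartag–Lehec [3]. Balasubramanian and Kasiviswanathan [1] obtain $\psi_n\le25$.

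**Theorem 1.** *Let $G\subset O(n)$ have no nonzero fixed vector.*

**(a)** *If $G$ acts irreducibly on $\mathbb R^n$, then*
$$p(G)\le-\frac1{848\,\psi_n^2}.$$
*In particular, by [1], $p(G)<-10^{-6}$ for every irreducible group in every dimension.*

**(b)** *If $G$ contains an irreducible finite reflection group, then $p(G)\le-1$. If that group has type $H_3,H_4,F_4,E_6,E_7$ or $E_8$, then $p(G)\le-n/2$.*

**(c)** *If $n=2$ and $G$ contains exactly $r$ rotations, where $3\le r<\infty$, then*
$$p(G)=1-\cot^2\frac{\pi}{2r}.$$

**(d)** *If $G$ is reducible, then $p(G)=0$. If $G$ is the symmetry group of a regular simplex, then $p(G)\ge-2$.*

*In (a)–(c), $(\mathrm{BM}_p)$ also holds at the stated exponent itself.*

Thus the exponent in the main theorem of [5] is improved in every case where an improvement is possible. For example, for bodies with the symmetries of a regular polytope, the geometric mean can be replaced by the harmonic mean. By (d), the bound in (a) is optimal up to a universal factor, and the bound $-1$ in (b) is optimal up to a factor $2$.

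Let $S_K$ be the surface area measure of $K$, and let $d\bar V_K=h_K\,dS_K/(n|K|)$ be its cone-volume probability measure.

**Corollary 2.** *Let $p(G)<p<0$, and let $K,L$ be $G$-invariant convex bodies.*

1. *Equality holds in $(\mathrm{BM}_p)$ if and only if $K$ and $L$ are dilates.*
2. *We have $\big(\int (h_L/h_K)^p\,d\bar V_K\big)^{1/p}\ge(|L|/|K|)^{1/n}$, with equality only for dilates.*
3. *If $h_K^{1-p}dS_K=h_L^{1-p}dS_L$, then $K=L$.*

Part 3 complements Shan's existence theorem [17] for the $L_p$ Minkowski problem under irreducible symmetry.

### Method and inputs

For (a), we apply the logarithmic inequality to the random measures produced by Eldan's stochastic localization. After time $t$, the smaller side of its infinitesimal form has grown by a factor at least $e^t$. If the variation preserves the centroid and the covariance, the larger side has grown only by a factor $1+O(t^2)$. Irreducibility lets us arrange this.

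We use the following result of Liu, Sun and Xiong. It is the concavity of their functional $\mathcal H$, and also the limit $p\downarrow0$ of [12, Theorem 1.4].

**Theorem A [12].** *Put $\Psi(K)=\min_\xi\int_Ke^{\xi\cdot x}dx$. In every dimension, convex bodies $K,L$ containing $0$ in their interiors satisfy*
$$\Psi\big(\mathcal W(h_K^{1-\lambda}h_L^\lambda)\big)\ge\Psi(K)^{1-\lambda}\Psi(L)^\lambda .$$

Parts (b) and (c) use neither Theorem A nor any bound on $\psi_n$. Standard facts about convex bodies are taken from [16]. Norms of matrices and tensors are Hilbert–Schmidt norms.

## 2. Variations of polytopes

Fix finitely many distinct unit vectors $u_i$ that positively span $\mathbb R^n$, and put $P(h)=\{x:u_i\cdot x\le h_i\ \forall i\}$. Assume that $P=P(h)$ has nonempty interior, and let $F_i=P\cap\{u_i\cdot x=h_i\}$.

Call $h$, or $P$, *generic* if no subfamily of these hyperplanes with linearly dependent normals has a common point. The non-generic vectors $h$ form a finite union of hyperplanes. Near a generic $h$, the polytope is simple and its vertices are linear in $h$. Hence integrals of smooth functions over $P(h)$ are smooth in $h$.

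Fix a generic $h$ and a vector $f=(f_i)$, and put $P_s=P(h+sf)$. For smooth $\varphi$ define
$$\sigma(\varphi)=\frac d{ds}\Big|_{0}\int_{P_s}\varphi=\sum_if_i\int_{F_i}\varphi,\qquad \sigma_2(\varphi)=\frac{d^2}{ds^2}\Big|_{0}\int_{P_s}\varphi .$$
Let $w(x)=Z^{-1}\exp(\theta\cdot x-\frac12x\cdot Bx)$, where $B$ is positive semidefinite and $\int_Pw=1$. Let $\mu=w\mathbf 1_P\,dx$ have barycenter $b$ and covariance matrix $A$. The derivative at $s=0$ of the $w$-weighted average of $\varphi$ over $P_s$ is
$$\delta\varphi=\sigma\big(w(\varphi-\mathbb E_\mu\varphi)\big).$$
With $y=A^{-1/2}(x-b)$, define
$$q=-\frac{d^2}{ds^2}\Big|_0\log\int_{P_s}w=\sigma(w)^2-\sigma_2(w),\qquad
\beta=\sum_i\frac{f_i^2}{h_i-u_i\cdot b}\int_{F_i}w,$$
$$m=\delta y,\qquad M=\delta(y\otimes y).$$
The numbers $q,\beta,|m|,|M|$ are unchanged by affine changes of coordinates.

The first lemma is a polytopal form of the Reilly-formula argument of Kolesnikov and Milman [11].

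**Lemma 3.** *There is a field $X\in H^1(P;\mathbb R^n)$ with symmetric Jacobian $DX$ such that*
$$\delta\varphi=\mathbb E_\mu[X\cdot\nabla\varphi]\quad\text{for all smooth }\varphi,\qquad \mathbb E_\mu|DX|^2\le q .$$
*In particular, $q\ge0$.*

*Proof.* Call a field $Y$ *admissible* if $Y\cdot u_i=f_i$ on each $F_i$. Since $P$ is simple, this condition can be met locally by constant fields. A partition of unity then gives a smooth, compactly supported admissible field.

For any such $Y$ we have $|f_i-u_i\cdot Y(x)|\le C(h_i-u_i\cdot x)$ on $P$. So for small $s$ the diffeomorphism $x+sY(x)$ maps the interior of $P$ into the interior of $P_s$, and the boundary into the boundary. It therefore maps $P$ onto $P_s$. Expanding $\int_Pw(x+sY)\det(I+sDY)\,dx$ to second order gives
$$q=\mathbb E_\mu\big[\operatorname{tr}((DY)^2)+Y\cdot BY\big]-\operatorname{Var}_\mu\big(w^{-1}\operatorname{div}(wY)\big).\tag{1}$$

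Formula (1) extends by density to admissible $H^1$ fields. To see the density, subtract a smooth admissible field and localize. Near a given point the active normals $u_i$ are independent, so we may complete them to a basis and approximate each component separately. The component $u_i\cdot Y$ has zero trace on $F_i$, and so it is an $H^1$ limit of smooth functions vanishing on $F_i$.

By the Lax–Milgram lemma there is $v\in H^1(P)$ with $\mathbb E_\mu[\nabla v\cdot\nabla\varphi]=\delta\varphi$ for all $\varphi$. Put $X=\nabla v$. Then $\operatorname{div}(wX)=\sigma(w)w$, and $X$ has normal trace $f_i$ on $F_i$.

If $Y$ is smooth and admissible, then $X-Y$ is an $L^2$ field with $L^2$ divergence, $L^2$ curl and zero normal trace. On a bounded convex domain every such field lies in $H^1$, by the Gaffney–Friedrichs theorem [14]. Thus (1) applies to $X$. Its variance term vanishes, and $\operatorname{tr}((DX)^2)=|DX|^2$. ∎

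**Lemma 4.** $\beta\le q+|m|^2$.

*Proof.* Translate so that $b=0$. Then all $h_i$ are positive. We use the standard representation of a Gaussian weight as a limit of marginals. For a positive vector $g$ and large $N$, let
$$\widehat P(g)=\{(x,z)\in\mathbb R^n\times\mathbb R^N:\ x\in P(g),\ |z|^2+x\cdot Bx/N\le1\}.$$
The logarithmic combination of $\widehat P(g)$ and $\widehat P(g')$ lies in $\widehat P(g^{1-\lambda}g'^\lambda)$. The linear constraints follow by testing the directions $(u_i,0)$. The quadratic constraint holds because it is convex and the logarithmic combination lies in the Minkowski combination.

By convexity and the symmetry $z\mapsto-z$, the minimizing tilt in $\Psi(\widehat P(g))$ has no $z$-component. So, up to a constant factor,
$$\Psi(\widehat P(g))=\min_\xi\int_{P(g)}e^{\xi\cdot x}(1-x\cdot Bx/N)^{N/2}dx.$$
Apply Theorem A and let $N\to\infty$. The weights converge uniformly on compact sets to $e^{-x\cdot Bx/2}$. Absorbing $\theta$ into $\xi$, we find that $\min_\xi\log\int_{P(g)}e^{\xi\cdot x}w$ is a concave function of $(\log g_i)$.

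Take $g_i=h_ie^{sf_i/h_i}$ and put $J(s,\xi)=\log\int_{P(g)}e^{\xi\cdot x}w$. At $(0,0)$,
$$J_\xi=0,\qquad J_{\xi\xi}=A,\qquad J_{s\xi}=\delta x,\qquad J_{ss}=\beta-q.$$
The second derivative of $\min_\xi J$ at $s=0$ is therefore $\beta-q-|m|^2$, and it is nonpositive. ∎

## 3. Self-improvement by stochastic localization

The central estimate needs no symmetry.

**Theorem 5.** *Let $c=1/(848\psi^2)$. For the uniform measure on any generic polytope, and for any $f$,*
$$(1+c)\,\beta\le q+2|m|^2+|M|^2 .$$

*Proof.* **Step 1: moment bounds.** Let $w$ be any weight as in Section 2, and use coordinates in which $b=0$ and $A=I$. Define symmetric matrices $C_k$ and $T_k$ by
$$(C_k)_{ij}=\mathbb E_\mu[x_ix_jx_k],\qquad (T_k)_{ij}=\delta\big(x_ix_jx_k-I_{ij}x_k-I_{ik}x_j-I_{jk}x_i\big).$$
Put $C(v)=\sum_kv_kC_k$ and $\rho^2=\sum_k|C_kM|^2$.

For symmetric $H$, the Poincaré inequality gives $\operatorname{Var}_\mu(x\cdot Hx)\le4\psi|H|^2$. Since $\langle C(v),H\rangle=\operatorname{Cov}_\mu(x\cdot Hx,\,v\cdot x)$, it follows that
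$$|C(v)|^2\le4\psi|v|^2,\qquad \rho^2=\sum_j|C(Me_j)|^2\le4\psi|M|^2.\tag{2}$$

If $\mathbb E_\mu\nabla\varphi=0$, then Lemma 3 and the Poincaré inequality for $X$ give
$$(\delta\varphi)^2=\big(\mathbb E_\mu[(X-\mathbb E_\mu X)\cdot\nabla\varphi]\big)^2\le\psi q\,\mathbb E_\mu|\nabla\varphi|^2.$$
Apply this first to $\varphi=x\cdot Hx$, for which $\mathbb E_\mu|\nabla\varphi|^2=4|H|^2$. Then apply it to $\varphi=\sum S_{ijk}(x_ix_jx_k-3I_{ij}x_k)$, where $S$ is a symmetric tensor. Here $\partial_k\varphi=3\sum_{ij}S_{ijk}(x_ix_j-I_{ij})$, so $\mathbb E_\mu|\nabla\varphi|^2\le36\psi|S|^2$. By duality and (2),
$$|M|^2\le4\psi q,\qquad |T|\le6\psi\sqrt q,\qquad \rho\le4\psi\sqrt q.\tag{3}$$

**Step 2: the process.** Keep $P$ and $f$ fixed. Let $W_t$ be a standard Brownian motion in $\mathbb R^n$. Run Eldan's process [7]
$$d\theta_t=A_t^{-1/2}dW_t+A_t^{-1}b_t\,dt,\qquad dB_t=A_t^{-1}dt,\qquad\theta_0=0,\quad B_0=0.$$
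By Itô's formula, the normalized weight satisfies
$$dw_t(x)=w_t(x)\,(x-b_t)\cdot A_t^{-1/2}dW_t.\tag{4}$$
This equation is affinely invariant, up to a rotation of the Brownian motion. So the drift of an affine invariant at a given state can be computed in coordinates with $b=0$ and $A=I$. At such a state,
$$db=dW,\qquad dA=\sum_kC_k\,dW_k-I\,dt,$$
$$d(A^{-1})=-\sum_kC_k\,dW_k+\Big(I+\sum_kC_k^2\Big)dt.$$

By (2), $\log\det A_t$ has bounded drift and diffusion coefficients. Also $A_t\le(\operatorname{diam}P)^2I$. Hence $A_t^{-1}$ stays bounded on bounded time intervals, the process does not explode, and $\sup_{s\le t}(\det A_s)^{-1/2}$ is integrable. A log-concave density is at most $(\det A)^{-1/2}$ times a constant depending only on $n$. Therefore each local martingale $\int_{F_i}w_t$ is a true martingale.

The weight $w_t(x)$ is a smooth function of $x$ and of the finitely many parameters $(\theta_t,B_t)$. Thus Itô differentiation commutes with the fixed functionals $\sigma$ and $\sigma_2$. Below, $\mathbf E$ denotes expectation over the process and $\mathcal L$ denotes drift.

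**Step 3: $\beta$ grows exponentially.** By (4) and $db_t=A_t^{1/2}dW_t$, the process $w_t(x)(x-b_t)$ has drift $-w_t(x)(x-b_t)$.

For a nonempty facet $F_i$, put $S_t=\int_{F_i}w_t$ and $\ell_t=h_i-u_i\cdot b_t>0$. Then
$$\ell_tS_t=\int_{F_i}u_i\cdot(x-b_t)\,w_t,$$
so $e^t\ell_tS_t$ is a positive local martingale, and hence a supermartingale. By Cauchy–Schwarz,
$$S_0^2=(\mathbf ES_t)^2\le\mathbf E[S_t/\ell_t]\;\mathbf E[\ell_tS_t]\le e^{-t}\ell_0S_0\,\mathbf E[S_t/\ell_t].$$
Thus $\mathbf E[S_t/\ell_t]\ge e^tS_0/\ell_0$. Multiplying by $f_i^2$ and summing gives
$$\mathbf E\beta_t\ge e^t\beta_0.\tag{5}$$

**Step 4: $q+|m|^2$ grows slowly.** Put
$$\xi=\sigma\big(w(x-b)\big),\qquad \Xi=\sigma\big(w((x-b)^{\otimes2}-A)\big).$$
Then $|m|^2=\xi\cdot A^{-1}\xi$ and $|M|^2=\operatorname{tr}((A^{-1}\Xi)^2)$. At a state with $b=0$ and $A=I$, the product rule gives
$$d\sigma(w)=m\cdot dW,\qquad d\xi=M\,dW-m\,dt,$$
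$$d\Xi=\sum_kT_k\,dW_k-\big(2M+C(m)\big)dt .$$
For the last formula, note that the drift of $w((x-b)^{\otimes 2}-A)$ is $w\,(2I-2x\otimes x-C(x))$.

Since $\sigma_2(w_t)$ has no drift, we obtain
$$\mathcal Lq=|m|^2,\qquad \mathcal L|m|^2=|M-C(m)|^2-|m|^2.\tag{6}$$
Next,
$$d(A^{-1}\Xi)=\sum_k(T_k-C_kM)\,dW_k+\Big(-M-C(m)+\sum_k(C_k^2M-C_kT_k)\Big)dt.$$
Together with (2) and (3), this gives
$$\begin{aligned}\mathcal L|M|^2&=\sum_k\operatorname{tr}\big((T_k-C_kM)^2\big)-2|M|^2-2\langle M,C(m)\rangle+2\rho^2-2\sum_k\langle C_kM,T_k\rangle\\
&\le|T|^2+4\rho|T|+3\rho^2+\tfrac12|C(m)|^2\\
&\le180\psi^2\,(q+|m|^2).\end{aligned}\tag{7}$$

Set $Q=q+|m|^2$ and $R=2|M|^2+8\psi|m|^2$. By (2) and (3),
$$|M-C(m)|^2\le R\le8\psi Q.$$
So (6) and (7) yield
$$\mathcal LQ\le R,\qquad \mathcal LR\le360\psi^2Q+8\psi R\le\omega^2Q,\qquad\text{where }\omega^2=424\psi^2 .$$
For fixed $t$, the process
$$Q_s\cosh(\omega(t-s))+\omega^{-1}R_s\sinh(\omega(t-s)),\qquad0\le s\le t,$$
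is therefore a nonnegative local supermartingale. Consequently
$$\mathbf EQ_t\le Q_0\cosh\omega t+\omega^{-1}R_0\sinh\omega t\le e^{\omega^2t^2/2}(Q_0+tR_0).\tag{8}$$

**Step 5: conclusion.** Lemma 4 says that $\beta_t\le Q_t$. Combining (5) and (8) at $t=\omega^{-2}$ gives
$$e^{1/(2\omega^2)}\beta_0\le Q_0+\omega^{-2}R_0 .$$
Finally, $1/(2\omega^2)=c$ and $\omega^{-2}R_0\le|m_0|^2+|M_0|^2$. ∎

## 4. From polytopes to convex bodies

Let $K$ be a convex body with $0$ in its interior, and let $f\in C(S^{n-1})$. Put
$$a=f/h_K,\qquad \bar a=\int a\,d\bar V_K,\qquad \operatorname{Var}a=\int(a-\bar a)^2d\bar V_K .$$
For a generic polytope $P$, let $q(P,f)$ denote $q$ for the uniform measure and $f_i=f(u_i)$.

We will use the weak continuity of support measures [16, Theorem 4.2.1]: if $K_j\to K$, then $\int_{\partial K_j}g(x,\nu)\to\int_{\partial K}g(x,\nu)$ for every continuous $g$. Here $\nu$ is the outer unit normal.

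**Lemma 6.** *Let $\kappa>1$. Suppose that*
$$\liminf_jq(P_j,f)\ge n\bar a^2+\kappa n\operatorname{Var}a\tag{9}$$
*whenever $K$ and $f$ are $G$-invariant and $P_j\supset K$ are generic polytopes converging to $K$. Then $(\mathrm{BM}_p)$ holds for $G$-invariant bodies with $p=1-\kappa$. If $G$ is a finite rotation group of the plane, it suffices to assume (9) for $G$-invariant $P_j$.*

*Proof.* Let $K_0,K_1$ be invariant bodies. For $s\in[0,1]$ put
$$h_s=\big((1-s)h_{K_0}^p+sh_{K_1}^p\big)^{1/p},\qquad K_s=\mathcal W(h_s),\qquad f_s=\partial_sh_s.$$
Then $\partial_s^2h_s=\kappa f_s^2/h_s$. Also $h_s=h_{K_s}$ almost everywhere with respect to $S_{K_s}$.

Take increasing finite sets $U_j\subset S^{n-1}$ that positively span $\mathbb R^n$ and have dense union. Define
$$P_j(s)=\{x:\ u\cdot x\le h_s(u)+\varepsilon_j(u)\ \ \forall u\in U_j\},$$
where $0<\varepsilon_j<1/j$ is chosen so that $P_j(0)$ is generic. Since $h_s$ is analytic in $s$, the polytope $P_j(s)$ is generic for all but finitely many $s$. Moreover, $P_j(s)\supset K_s$ and $P_j(s)\to K_s$.

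For a finite rotation group of the plane, $U_j$ and $\varepsilon_j$ can be taken invariant. Indeed, three lines of one orbit touch a common circle, so they are not concurrent. Any other concurrence of three lines is destroyed by moving an orbit that contains exactly one of them.

The function $\Phi_j(s)=|P_j(s)|^{p/n}$ is $C^1$ and piecewise smooth. At generic $s$, writing $P_j=P_j(s)$,
$$\Phi_j''=\frac{|p|}n\Phi_j\left[q(P_j,f_s)-\frac\kappa{|P_j|}\int\frac{f_s^2}{h_s}dS_{P_j}-\frac pn\Big(\frac1{|P_j|}\int f_s\,dS_{P_j}\Big)^2\right].$$
All these bodies lie between two fixed balls, and $q\ge0$. So $\Phi_j''$ is bounded below, uniformly in $j$ and $s$.

With $a=f_s/h_{K_s}$, the last two terms in the bracket together converge to
$$-\kappa n(\bar a^2+\operatorname{Var}a)-pn\bar a^2=-n\bar a^2-\kappa n\operatorname{Var}a.$$
By (9), $\liminf_j\Phi_j''(s)\ge0$ outside a countable set.

The quantity $(1-\lambda)\Phi_j(0)+\lambda\Phi_j(1)-\Phi_j(\lambda)$ is the integral of $\Phi_j''$ against a fixed bounded nonnegative kernel. Fatou's lemma gives
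$$|K_\lambda|^{p/n}\le(1-\lambda)|K_0|^{p/n}+\lambda|K_1|^{p/n}.$$
Since $p<0$, this is $(\mathrm{BM}_p)$. ∎

### Proof of Theorem 1(a)

We verify (9) with $\kappa=1+c$. For a continuous function $g$ on the sphere, put
$$\delta_g\varphi=\frac1{|K|}\int_{\partial K}g(\nu)\,(\varphi-\mathbb E_K\varphi),$$
where $\mathbb E_K$ denotes the average over $K$.

Suppose that $g$ is invariant. Then the vector $\delta_gx$ is fixed by $G$, so it vanishes. The symmetric matrix $\delta_g(x\otimes x)$ commutes with $G$, so it is scalar by irreducibility. The divergence theorem gives $\delta_{h_K}(x\otimes x)=2\,\mathbb E_K[x\otimes x]\ne0$. We can therefore choose $\gamma\in\mathbb R$ such that $g=f-\gamma h_K$ satisfies
$$\delta_gx=0,\qquad\delta_g(x\otimes x)=0 .$$

Apply Theorem 5 to $P_j$ and the variation $f-\gamma h_{P_j}$. By weak continuity, $m\to0$, $M\to0$ and $\beta\to n\int(a-\gamma)^2d\bar V_K$. Since volume is homogeneous of degree $n$,
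$$q(P_j,f)=q(P_j,f-\gamma h_{P_j})+\frac{2\gamma}{|P_j|}\int f\,dS_{P_j}-n\gamma^2 .$$
Hence
$$\begin{aligned}\liminf_j q(P_j,f)&\ge(1+c)n\big(\operatorname{Var}a+(\bar a-\gamma)^2\big)+2n\gamma\bar a-n\gamma^2\\&\ge n\bar a^2+(1+c)n\operatorname{Var}a .\end{aligned}$$
Lemma 6 gives $(\mathrm{BM}_{-c})$. If $\psi\le25$, then $c\ge1/530000>10^{-6}$. ∎

## 5. Reflection groups: proof of Theorem 1(b)

We combine the chord argument used for unconditional bodies in [11] with averaging over roots, as in Barthe and Cordero-Erausquin [2]. We may assume that $G$ is itself an irreducible finite reflection group. The case $n=2$ follows from (c), so let $n\ge3$.

**Lemma 7.** *There is an orbit of unit roots whose uniform average $\mathbb E_\alpha$ satisfies $n\,\mathbb E_\alpha[\alpha\otimes\alpha]=I$ and*
$$n\,\mathbb E_\alpha(\alpha\cdot H\alpha)^2\le\kappa^{-1}|H|^2\quad\text{for all traceless symmetric }H.$$
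*Here $\kappa=2$ for the types $A_n,B_n,D_n$, and $\kappa=(n+2)/2$ for the six exceptional types.*

*Proof.* The first identity holds for every orbit, by irreducibility. For the inequality we use the classification of finite reflection groups [9].

*Types $B_n$ and $D_n$.* For the roots $(\pm e_i\pm e_j)/\sqrt2$, the left side equals
$$\frac{n-2}{2(n-1)}\sum_iH_{ii}^2+\frac1{n-1}\sum_{i\ne j}H_{ij}^2\le\frac12|H|^2 .$$

*Type $A_n$.* Put $N=n+1$, and regard $H$ as a traceless symmetric $N\times N$ matrix with zero row sums. Let $D=\sum_iH_{ii}^2$. For the roots $(e_i-e_j)/\sqrt2$, the left side equals
$$\frac2N\sum_{i<j}\Big(\frac{H_{ii}+H_{jj}}2-H_{ij}\Big)^2=\frac D2+\frac{|H|^2}N .$$
Let $\Pi$ be the orthogonal projection onto $\{\sum x_i=0\}$, and put $H'=\Pi\operatorname{diag}(H_{ii})\Pi$. Then $\langle H,H'\rangle=D$ and $|H'|^2=(1-2/N)D$. Cauchy–Schwarz gives $D\le(1-2/N)|H|^2$, which is the required bound.

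*Exceptional types.* None of these groups has a basic invariant of degree $4$ [9, §3.7]. So the invariant polynomial $\mathbb E_\alpha(\alpha\cdot x)^4$ is a multiple of $|x|^4$, and the orbit has the same fourth moments as the sphere. The left side thus equals $2|H|^2/(n+2)$. ∎

Let $K$ be invariant, and let $Y$ be a smooth $G$-equivariant vector field. For a root $\alpha$, the function $Y\cdot\alpha$ vanishes on $\alpha^\perp$, and this hyperplane bisects every chord of $K$ parallel to $\alpha$. On each half-chord use the inequality $\int_0^\ell g'^2\ge g(\ell)^2/\ell$, valid when $g(0)=0$. Integrating over the chords gives
$$\int_K(\alpha\cdot DY\alpha)^2\ge\int_{\partial K}(Y\cdot\alpha)^2\,\frac{\nu\cdot\alpha}{x\cdot\alpha}.$$
By symmetry, the last quotient is nonnegative. At regular boundary points with $x\cdot\alpha=0$ we also have $\nu\cdot\alpha=0$, and we interpret the quotient as $0$.

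Since $n\,\mathbb E_\alpha[\alpha\otimes\alpha]=I$, Cauchy–Schwarz gives
$$(Y\cdot\nu)^2\le(x\cdot\nu)\;n\,\mathbb E_\alpha\Big[(Y\cdot\alpha)^2\frac{\nu\cdot\alpha}{x\cdot\alpha}\Big].$$
Therefore
$$\int_{\partial K}\frac{(Y\cdot\nu)^2}{x\cdot\nu}\le\int_Kn\,\mathbb E_\alpha(\alpha\cdot DY\alpha)^2.\tag{10}$$
By density and continuity of the trace, (10) holds for all equivariant $H^1$ fields.

We now verify (9). Pass to a subsequence along which $q(P_j,f)$ tends to its lower limit, which we may assume is finite. Let $X_j$ be the fields from Lemma 3. Their means $\delta x$ are bounded, so the Poincaré inequality bounds their $H^1(P_j)$ norms. A subsequence converges weakly in $H^1(K)$ to a field $X$, and $\int_{P_j\setminus K}|X_j|\to0$. Thus $DX$ is symmetric, and
$$\mathbb E_K|DX|^2\le\liminf_j q(P_j,f),\qquad \delta_f\varphi=\mathbb E_K[X\cdot\nabla\varphi]\quad\text{for all smooth }\varphi.$$
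The last identity says that $\operatorname{div}X=n\bar a$ in $K$ and $X\cdot\nu=f(\nu)$ on $\partial K$. Averaging over $G$ preserves all these properties, so we may take $X$ equivariant.

The field $Y=X-\bar ax$ has a traceless symmetric Jacobian, and its normal component is $(a-\bar a)h_K$. By (10) and Lemma 7, $\mathbb E_K|DY|^2\ge\kappa n\operatorname{Var}a$. Since $\mathbb E_K|DX|^2=n\bar a^2+\mathbb E_K|DY|^2$, inequality (9) follows. Lemma 6 gives the exponents $-1$ and $-n/2$. ∎

## 6. The plane: the inequality in Theorem 1(c)

We may replace $G$ by its rotation subgroup. Let $P$ be a generic invariant polygon. Represent its edge orbits by normal angles $\vartheta_i\in[0,2\pi/r)$, with edge lengths $L_i>0$ and support numbers $h_i$. Solving $h_P''+h_P=S_P$ among $2\pi/r$-periodic functions gives
$$h_i=\sum_jg_{ij}L_j,\qquad g_{ij}=\frac{\cos(|\vartheta_i-\vartheta_j|-\pi/r)}{2\sin(\pi/r)} .$$
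This holds for all nearby invariant $h$. Hence $g$ is invertible, and $|P|=\frac r2\,h\cdot g^{-1}h$.

The matrix $\Pi_{ij}=g_{ij}L_j/h_i$ is stochastic. It is self-adjoint for the cone-volume probability weights, which are proportional to $h_iL_i$. Let $f$ be invariant, and write $f/h=a=\bar a+a_0$, where $\bar a$ is the mean for these weights. In the corresponding inner product,
$$q(P,f)=4\bar a^2-2\langle a,\Pi^{-1}a\rangle=2\bar a^2-2\langle a_0,\Pi^{-1}a_0\rangle.\tag{11}$$
Since $q\ge0$, the eigenvalues of $\Pi$ on mean-zero vectors are negative.

We bound them by Hopf's argument [8]. Put $k=1/\cos(\pi/r)$, so that $\max g_{ij}\le k\min g_{ij}$. The ratio of two rows of $\Pi$ then takes values in some interval $[t,tk^2]$, and it has mean $1$ with respect to the second row. By convexity of $z\mapsto(z-1)_+$, the total variation distance between the rows is at most
$$\frac{(tk^2-1)(1-t)}{t(k^2-1)}\le\frac{k-1}{k+1}=\tan^2\frac\pi{2r}.$$
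So $\Pi$ contracts oscillation by this factor, which also bounds the moduli of its nontrivial eigenvalues. Now (11) gives
$$q(P,f)\ge2\bar a^2+2\cot^2\!\Big(\frac\pi{2r}\Big)\operatorname{Var}a.$$
Passing to the limit proves (9) for invariant polygons, and Lemma 6 applies. ∎

## 7. Optimality

**Reducible groups.** Let $E$ be an invariant subspace of dimension $d$, where $0<d<n$. Take the products of balls $K=B_E\times B_{E^\perp}$ and $L=2B_E\times B_{E^\perp}$. Their $L_p$ combination lies in $[1,2]_pB_E\times B_{E^\perp}$. For $p<0$,
$$[1,2]_p^{d/n}<[1,2]_{pd/n}^{d/n}=[1,2^{d/n}]_p,$$
so $(\mathrm{BM}_p)$ fails. Together with [12], this gives $p(G)=0$.

**A local obstruction.** Suppose that an invariant simple polytope $P(h)$ has an invariant variation $f=ah$ with $\bar a=0$ and $q=\kappa n\operatorname{Var}a>0$, where $\kappa\ge1$. Let $p<1-\kappa$, and put $h(s)=h(1+psa)^{1/p}$.

The computation in Lemma 6 shows that $|P(h(s))|^{p/n}$ is strictly concave near $s=0$. The $L_p$ midpoint of $P(h(\varepsilon))$ and $P(h(-\varepsilon))$ lies in $P(h)$. So these two bodies violate $(\mathrm{BM}_p)$ for small $\varepsilon$, and hence $p(G)\ge1-\kappa$.

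**The plane.** Take a regular $2r$-gon, with its normals on the mirror lines if $G$ is dihedral. Let $a=\pm1$ on alternate edges. Then $\Pi a=-\tan^2(\pi/2r)\,a$. By (11), the obstruction applies with $\kappa=\cot^2(\pi/2r)$. This completes the proof of (c).

**The simplex group.** Put $N=n+1$. In the hyperplane $\{\sum x_i=0\}\subset\mathbb R^N$, consider the regular permutohedron
$$\sum_{i\in S}x_i\le h_{|S|}\quad(\emptyset\ne S\subsetneq\{1,\dots,N\}),\qquad h_k=\tfrac12k(N-k).$$
It is simple. For nearby $(h_k)$ with $h_0=h_N=0$, the vertices are the permutations of a point whose consecutive coordinate gaps are $y_k=2h_k-h_{k-1}-h_{k+1}$. A facet with $|S|=k$ is the product of two permutohedra, with gaps $(y_j)_{j<k}$ and $(y_j)_{j>k}$.

Take $a_k=N-2k$. Central symmetry gives $\bar a=0$. Under the variation $f_k=a_kh_k$ we have $y_k=1$ and $\dot y_k=3a_k$ at $s=0$.

The volume of a $d$-dimensional permutohedron is homogeneous of degree $d$ in its $d$ gaps, and it is invariant under their reversal. So at $(1,\dots,1)$, its logarithmic derivative along an arithmetic progression is the sum of the terms of that progression. A facet with $|S|=k$ therefore has logarithmic volume derivative
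$$\sum_{j\ne k}3a_j=-3a_k.$$
It follows that $q=3n\operatorname{Var}a$, and so $p(G)\ge-2$. This completes the proof of Theorem 1. ∎

## 8. Proof of Corollary 2

Choose $p_0$ with $p(G)<p_0<p$. In parts 1 and 2 we may normalize $|K|=|L|=1$.

We use the following consequence of the equality case of Minkowski's first inequality. If $C$ and $K$ are centered, have equal volumes, and satisfy $h_K=h_C$ almost everywhere with respect to $S_C$, then $K=C$.

**Part 1.** Suppose that $C=\mathcal W([h_K,h_L]_p)$ has volume $1$. It contains $\mathcal W([h_K,h_L]_{p_0})$, whose volume is at least $1$, so the two bodies coincide. Hence
$$h_C=[h_K,h_L]_p=[h_K,h_L]_{p_0}\qquad S_C\text{-almost everywhere}.$$
Strict monotonicity of power means forces $h_K=h_L=h_C$ almost everywhere with respect to $S_C$. All three bodies are invariant, hence centered, so $K=C=L$. The converse is immediate.

**Part 2.** Differentiate $(\mathrm{BM}_{p_0})$ at $\lambda=0$, using Aleksandrov's variational lemma. This gives the asserted inequality with exponent $p_0$. Jensen's inequality then gives it with exponent $p$. Equality forces $h_L=h_K$ almost everywhere with respect to $S_K$, and hence $L=K$.

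**Part 3.** Integrate $h_L^p$ against the common measure and apply part 2:
$$\frac{|L|}{|K|}=\int\Big(\frac{h_L}{h_K}\Big)^pd\bar V_K\le\Big(\frac{|L|}{|K|}\Big)^{p/n}.$$
Thus $|L|\le|K|$, and by symmetry the volumes are equal. Equality then holds in part 2, so $K=L$. ∎

**An open question.** Is $p(G)\le-2$ for every irreducible group? Theorem 1 proves this in the plane, and shows that it would be optimal in every dimension.
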